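# A short proof that Gaussian permanent oracles can be tested

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora, Bhattacharyya, Manokaran and Sachdeva showed that one can test in polynomial time whether a sequence of oracles approximates the permanent of complex Gaussian matrices. We give a short, self-contained proof of their theorem, for the same tester and the same parameters. After the oracles are truncated, soundness reduces to one estimate, which follows from the memorylessness of the exponential distribution, and a telescoping sum. The only property of the permanent used for soundness is its row expansion.

## 1. The theorem

Throughout, $X$ is a $k\times k$ matrix of independent standard complex Gaussians, with density $\pi^{-1}e^{-|z|^2}$. Its first row is $(x_{11},\dots,x_{1k})$, and $X_i$ is the minor obtained by deleting the first row and the $i$-th column. All functions are measurable. We write $\|h\|=(\mathbb E|h(X)|^2)^{1/2}$ and $\mathbb E[Y;B]=\mathbb E[Y\mathbf 1_B]$.

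We are given oracles $\mathcal O_k:\mathbb C^{k\times k}\to\mathbb C$ for $1\le k\le n$, and parameters $\delta,c\in(0,1]$. Put $\mathcal O_0=\operatorname{Per}_0=1$ and

$$
T=\frac{4n}{\delta\sqrt c},\qquad d=\frac{192n^2}{\delta^4c},\qquad q=\frac nd=\frac{\delta^4c}{192n}.
$$

For each $1\le k\le n$, the tester **PTest** of [2] runs each of the following tests $\lceil d\rceil$ times, with a fresh $X$ each time. It accepts if every trial passes.

- **Linearity test.** Check that $\big|\mathcal O_k(X)-\sum_i x_{1i}\mathcal O_{k-1}(X_i)\big|\le n\delta\sqrt{k!}$.
- **Tail test.** Check that $|\mathcal O_k(X)|\le T\sqrt{k!}$.

**Theorem.** *PTest has the following properties.*

1. **Completeness.** *Let $n\ge C\sqrt{\ln(1/(c\delta))}$, where $C$ is an absolute constant; for $n\ge5$ one may take $C=5$. If $|\mathcal O_k-\operatorname{Per}_k|^2\le\delta^2k!$ everywhere for all $k\le n$, then PTest accepts with probability at least $1-c$.*

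2. **Soundness.** *Let $\mathbf 1_k$ be the indicator of $\{|\mathcal O_k|\le T\sqrt{k!}\}$. Either PTest rejects with probability at least $1-e^{-n}$, or for every $1\le k\le n$,*
$$
\mathbb E\,\mathbf 1_k\ge 1-\frac{\delta^4c}{192n}
\qquad\text{and}\qquad
\mathbb E\,|\mathbf 1_k\mathcal O_k-\operatorname{Per}_k|^2\le(2nk\delta)^2\,k!.
$$

3. **Complexity.** *PTest uses $O(n^4\delta^{-4}c^{-1})$ queries and time.*

This contains the main theorem of [2] (Theorem 3.1 there). Its soundness clause asks for an indicator with

$$
\mathbb E\,\mathbf 1_k\ge1-\frac{\delta^4c}{64n}
\qquad\text{and}\qquad
\mathbb E\big[\mathbf 1_k|\mathcal O_k-\operatorname{Per}_k|^2\big]\le(2nk\delta)^2k!,
$$

and this follows because $\mathbf 1_k|\mathcal O_k-\operatorname{Per}_k|\le|\mathbf 1_k\mathcal O_k-\operatorname{Per}_k|$ pointwise.

### Previous work

Over finite fields, permanent oracles are tested by combining the row expansion with polynomial self-correction [4, 5]. The Gaussian problem comes from the work of Aaronson and Arkhipov on boson sampling [1]. There the oracles are only approximate, and interpolation amplifies their errors too much. Arora, Bhattacharyya, Manokaran and Sachdeva [2] introduced PTest and analysed it without self-correction. Theirs is the only earlier proof I know.

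Their key observation, which we keep, is that the normalized row expansion does not increase mean-square error. The difficulty is that an oracle may be arbitrarily large on a set the tester never sees, so its mean-square error may be infinite.

They therefore measure the error only on a good set, which changes with $k$. It is the intersection of three events: the linearity test passes, the oracle is not large, and the true permanent is not large. Their induction splits the error according to whether all minors lie in the previous good set, and then splits one of the two parts again. The measure of the good set is controlled by the fourth moment of the permanent.

### What is new

We replace the large oracle values by zero, once, and then work in the ordinary $L^2$ norm. The new step is Proposition 2: for bounded functions, satisfying the row expansion approximately with high probability already implies satisfying it approximately in mean square. As a result:

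- No good sets are carried from one dimension to the next. The main induction lemma of [2] becomes the triangle inequality.
- Soundness needs no tail bound or fourth moment for the permanent. The permanent does not appear in the main estimate at all.
- The conclusion is slightly stronger. The truncated oracle is close to the permanent on the whole space, and $\mathbf 1_k$ can be evaluated with one query, whereas the indicator in [2] is defined using the true permanent.

Completeness and complexity were already the easy parts. For these we follow [2], and we include a proof of the fourth-moment identity that completeness needs.

## 2. The row expansion

Normalize by setting $f_k=\mathcal O_k/\sqrt{k!}$ and $p_k=\operatorname{Per}_k/\sqrt{k!}$. For a function $h$ on $(k-1)\times(k-1)$ matrices, define

$$
(Lh)(X)=\frac1{\sqrt k}\sum_{i=1}^k x_{1i}\,h(X_i).
$$

The operator $L$ is linear, and the row expansion of the permanent reads $p_k=Lp_{k-1}$. The two tests check that $|f_k-Lf_{k-1}|\le n\delta$ and that $|f_k|\le T$.

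**Lemma 1.** *We have $\|Lh\|=\|h\|$. If $|h|\le M$ everywhere, with $M>0$, then for all $t\ge0$,*

$$
\mathbb P(|Lh|>t)\le e^{-t^2/M^2},\tag{1}
$$

$$
\mathbb E\big[|Lh|^2;\,|Lh|>t\big]\le(t^2+M^2)\,\mathbb P(|Lh|>t).\tag{2}
$$

*Proof.* As usual (see, for example, [2, 3]), condition on all rows but the first. Then $Lh$ is a centered complex Gaussian of variance $s=\frac1k\sum_i|h(X_i)|^2$, so $Y=|Lh|^2$ is exponential with mean $s$. Each $X_i$ is a standard Gaussian matrix, so $\mathbb EY=\mathbb Es=\|h\|^2$.

An exponential variable $Y$ with mean $s$ satisfies $\mathbb P(Y>t^2)=e^{-t^2/s}$. By memorylessness, it also satisfies $\mathbb E[Y;Y>t^2]=(t^2+s)\,\mathbb P(Y>t^2)$. (If $s=0$, both quantities vanish.) Use $s\le M^2$ and average over the conditioned rows. ∎

## 3. Soundness

**Proposition 2.** *Let $0\le\varepsilon\le T$. For $0\le k\le n$ let $g_k:\mathbb C^{k\times k}\to\mathbb C$ satisfy $|g_k|\le T$, with $g_0=1$. Suppose that $\mathbb P(|g_k-Lg_{k-1}|>\varepsilon)\le\beta$ for $1\le k\le n$. Then for all $k\le n$,*

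$$
\|g_k-p_k\|\le k\sqrt{\varepsilon^2+12T^2\beta}.
$$

*Proof.* Fix $k\ge1$, and put $Z=Lg_{k-1}$ and $B=\{|g_k-Z|>\varepsilon\}$. Since $|g_k|\le T$ and $\varepsilon\le T$, the event $\{|Z|>2T\}$ is contained in $B$. On that event the average of $|Z|^2$ is at most $5T^2$, by (2). On the rest of $B$ we have $|Z|^2\le4T^2$. Hence $\mathbb E[|Z|^2;B]\le5T^2\,\mathbb P(B)$, and

$$
\|g_k-Z\|^2\le\varepsilon^2+\mathbb E\big[2|g_k|^2+2|Z|^2;\,B\big]\le\varepsilon^2+12T^2\beta .
$$

Since $Z-p_k=L(g_{k-1}-p_{k-1})$ and $L$ is an isometry,

$$
\|g_k-p_k\|\le\sqrt{\varepsilon^2+12T^2\beta}+\|g_{k-1}-p_{k-1}\|.
$$

Sum these inequalities, starting from $g_0=p_0$. ∎

*Proof of soundness.* If one of the $2n$ tests fails with probability greater than $q$ in a single trial, then PTest accepts with probability at most $(1-q)^d\le e^{-n}$. So assume that each test fails with probability at most $q$. In particular $\mathbb E\,\mathbf 1_k\ge1-q$, which is the first assertion.

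Put $g_k=\mathbf 1_kf_k$ and $g_0=1$, so that $|g_k|\le T$. If $X$ passes both tests and its $k$ minors pass the tail test (which is automatic for $k=1$), then at $X$ we have

$$
|g_k-Lg_{k-1}|=|f_k-Lf_{k-1}|\le n\delta .
$$

By the union bound, this holds except with probability at most $(k+2)q\le3nq$. Apply Proposition 2 with $\varepsilon=n\delta\le T$ and $\beta=3nq$. Since $12T^2q=n\delta^2$, it gives

$$
\|g_k-p_k\|\le k\sqrt{n^2\delta^2+3n^2\delta^2}=2nk\delta .
$$

Squaring and multiplying by $k!$ gives the second assertion. ∎

## 4. Completeness and complexity

The next identity, and its proof by counting cycles, are due to Aaronson and Arkhipov [1].

**Lemma 3.** $\mathbb E|p_k|^4=k+1$.

*Proof.* Write $\operatorname{Per}_k^2=\sum_{\sigma,\tau\in S_k}x^\sigma x^\tau$, where $x^\sigma=\prod_ix_{i,\sigma(i)}$. Distinct monomials in the entries of $X$ are orthogonal.

Suppose $\sigma^{-1}\tau$ has $a$ fixed points and $b$ longer cycles. The union of the perfect matchings $\sigma$ and $\tau$ then consists of $a$ doubled edges and $b$ even cycles. Since $\mathbb E|x_{ij}|^4=2$, we have $\|x^\sigma x^\tau\|^2=2^a$. Each even cycle can be split between the two matchings in two ways, so exactly $2^b$ ordered pairs give this monomial. Therefore

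$$
\mathbb E|\operatorname{Per}_k|^4=k!\sum_{\pi\in S_k}2^{\operatorname{cycles}(\pi)}=k!\,(k+1)!.
$$

For the last equality, insert the element $j$ into a permutation of $1,\dots,j-1$, either as a new cycle or after an existing element. This multiplies the sum by $2+(j-1)=j+1$. ∎

*Proof of completeness.* We are given $|f_k-p_k|\le\delta$ for all $k$. Hence

$$
|f_k-Lf_{k-1}|\le\delta+|L(f_{k-1}-p_{k-1})|
\qquad\text{and}\qquad
|f_k|\le\delta+|p_k|.
$$

By (1), a linearity trial fails with probability at most $e^{-(n-1)^2}$. By Lemma 3 and Markov's inequality, a tail trial fails with probability at most $(k+1)/(T-\delta)^4$. So

$$
\mathbb P(\text{reject})\le\lceil d\rceil\left(ne^{-(n-1)^2}+\frac{n(n+3)}{2(T-\delta)^4}\right).
$$

It remains to check the constants. Let $n\ge5$ and $\ln(1/(c\delta))\le n^2/25$. Since $(n-1)^2\ge16n^2/25$,

$$
d\,ne^{-(n-1)^2}\le c\cdot192n^3(c\delta)^{-4}e^{-16n^2/25}\le c\cdot192n^3e^{-12n^2/25}\le\frac c5 .
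$$

The last step holds because $192n^3e^{-12n^2/25}$ decreases for $n\ge5$, and $24000e^{-12}<0.15$.

Next, $T\ge20$ gives $(T-\delta)^4\ge(0.95\,T)^4\ge\frac45T^4$. Also $n(n+3)/2\le\frac45n^2$. Hence

$$
d\,\frac{n(n+3)}{2(T-\delta)^4}\le\frac{dn^2}{T^4}=\frac{3c}4 .
$$

Since $\lceil d\rceil\le1.01\,d$, the rejection probability is at most $1.01\cdot0.95\,c<c$.

The case $n\le4$ is degenerate ([2] tacitly takes $n$ large) and is absorbed by the constant $C$. If $C\ge5$, the hypothesis gives $\ln(1/(c\delta))\le16/C^2<\ln2$, so the number of trials is at most an absolute constant $N$ independent of $C$. The trials are independent, and by the bounds above each passes with probability at least $1/2$; for $n=1$ the linearity test always passes. So PTest accepts with probability at least $2^{-N}$. On the other hand, $1-c\le\ln(1/c)\le16/C^2\le2^{-N}$ once $C$ is large enough. ∎

*Proof of complexity.* As in [2], drawing a Gaussian matrix and querying an oracle on it or on a minor each count as one step. One linearity trial and one tail trial in dimension $k$ together use at most $k+2$ queries and $O(k)$ steps. The total is $O(n^2d)=O(n^4\delta^{-4}c^{-1})$. ∎

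This completes the proof of the Theorem.

## 5. Oracles that are correct on most inputs

Following [2], call $\mathcal O_k$ *$(\delta,\eta)$-good* if $\mathbb P(|f_k-p_k|>\delta)\le\eta$. The informal version of the main theorem [2, Theorem 1.2] follows as it does there. Let $Q=O(n^4\delta^{-4}c^{-1})$ be the number of queries made by PTest.

**Corollary.** *Let $n\ge C\sqrt{\ln(1/(c\delta))}$ and $\gamma>0$. If every $\mathcal O_k$ is $(\delta,\eta)$-good, then PTest accepts with probability at least $1-c-Q\eta$. If some $\mathcal O_k$ is not $(2nk\delta/\sqrt\gamma,\;q+\gamma)$-good, then PTest rejects with probability at least $1-e^{-n}$.*

*Proof.* For the first claim, replace $\mathcal O_k$ by $\operatorname{Per}_k$ wherever $|f_k-p_k|>\delta$. The modified oracles satisfy the completeness hypothesis. Each query is distributed as a standard Gaussian matrix, so the modification affects the run with probability at most $Q\eta$.

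For the second claim, suppose PTest rejects with probability less than $1-e^{-n}$. Soundness and Markov's inequality then give, for every $k$,

$$
\mathbb P\Big(|f_k-p_k|>\frac{2nk\delta}{\sqrt\gamma}\Big)
\le\mathbb P(\mathbf 1_k=0)+\mathbb P\Big(|\mathbf 1_kf_k-p_k|>\frac{2nk\delta}{\sqrt\gamma}\Big)\le q+\gamma .
$$

So every $\mathcal O_k$ is $(2nk\delta/\sqrt\gamma,\;q+\gamma)$-good. ∎

Taking $\delta$, $c$ and $\gamma$ inverse polynomial in $n$, and $\eta=c/Q$, gives the polynomial-time tester of [2, Theorem 1.2].
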